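\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bB}{\mathsf{B}}
\newcommand{\bE}{\mathsf{E}}
\newcommand{\bM}{\mathsf{M}}
\newcommand{\bR}{\mathsf{R}}
\newcommand{\bW}{\mathsf{W}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}

\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}
\title{Lyapunov exponents and elliptic Painlev\'e equations}
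\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Okounkov--Rains action of the affine Weyl group on sheaves of degree $d\ge3$ on a Sklyanin plane always has a proper continuous integral, so that its orbits are bounded and never dense. For almost every plane, the action preserves a proper map onto a real cone of dimension $\lfloor d/3\rfloor$.
\end{abstract}

\section{Introduction}

\subsection{}

The elliptic difference Painlev\'e equation \cite{Sakai} is the most general of the discrete Painlev\'e equations. Okounkov and Rains \cite{OR} found that it is the case $d=3$ of a series of dynamical systems. The phase space is a moduli space $\fP(d,\chi)$ of $1$-dimensional sheaves of degree $d$ on a quantum plane, and the plane is determined by a cubic curve $E$ and a translation $\tau$ of $E$. Their main theorem says that Hecke modifications at the $3d$ points where a sheaf meets $E$ give a birational action of
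$$
\bW=S(3d)\ltimes\Z^{3d}\,,
$$
and that the map $\partial$ to $E^{3d}$ which records these points is equivariant.

The fibers of $\partial$ are not compact, because a sheaf may degenerate to one that contains $E$. For $\tau=0$ the dynamics cannot drive it there, since the support curve is conserved. On a quantum plane a sheaf has no support, and it is asserted without proof in \cite[\S\S1.4, 4.8]{OR} that generic orbits are then dense in the analytic topology.

\subsection{}

We prove the opposite. For every $d$, $\chi$ and $\tau$, the map $\partial$ extends to a continuous equivariant map
$$
(\partial,H):\fP(d,\chi)\to E^{3d}\times\R
$$
which is \emph{proper}, with $\bW$ acting trivially on $\R$. Thus all orbits are bounded, and for $d\ge3$ none is dense. No Diophantine condition on $\tau$ is required. This is Theorem \ref{t1}.

The interesting case is that in which the multiples of $\tau$ are dense in $E$, so that the positions of the points give no integrals. In this case Theorem \ref{t2} refines $H$ to an invariant, continuous and proper map of $\fP(d,\chi)$ \emph{onto} the cone
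$$
\lambda_1\ge\dots\ge\lambda_r\ge0\,,\qquad r=\lfloor d/3\rfloor\,.
$$
Note that $r$ is the number of times a curve of degree $d$ can contain $E$.

The integrals are easy to describe. A general sheaf with $\chi=d$ is the cokernel of a $d\times d$ matrix of linear forms, whose restriction to $E$ may be written as $a+b\wp+c\wp'$. The Lyapunov exponents of the difference equation
\begin{equation}
\big(a+b\wp(z)-c\wp'(z)\big)\,v(z+3\tau)=\big(a+b\wp(z)+c\wp'(z)\big)\,v(z)
\label{lax}
\end{equation}
are $\pm\lambda_1,\dots,\pm\lambda_r$ together with $d-2r$ zeros, and $H=\sum\lambda_j$.

\subsection{}

The dictionary between sheaves and difference equations, under which Hecke modifications become gauge transformations, is due to Rains \cite{R1,R2,R3}. These works also construct projective moduli spaces and a Riemann--Hilbert correspondence, and bound the degree growth of the dynamics. We rederive the small part of the dictionary that we need in Section \ref{s_diff}, using a variant of Sklyanin's operators \cite{Skl}. Given the dictionary, the invariance of the exponents is formal. The substance of our results is that they are continuous, that their sum tends to infinity at the boundary, and that exactly $r$ of them are free.

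The function $H$ is a difference of two logarithmic Mahler measures, a noncommutative one in the spirit of \cite{Den} and an ordinary one on $E$. The second tends to $-\infty$ at the boundary, and we have to show that the first stays bounded. This is a problem about quasiperiodic cocycles near an identically singular one. Arbitrary frequencies are treated for $2\times2$ cocycles with nonzero determinant in \cite{BJ,Bou,Pow}, while identically singular cocycles are treated for one frequency in \cite{AJS} and for Diophantine frequencies in \cite{DK}. These papers do not cover our case, so Section \ref{s_coc} contains a proof. It follows the inductive scheme of \cite{GS,BJ,Bou}, which simplifies for cocycles holomorphic on $E$.

\subsection{}

For $d=3$, a general fiber of $\partial$ is the complement of $E$ in a nine-point blowup of $\bP^2$. The neighborhood of $E$ in one such surface was studied for Diophantine $\tau$ by Arnold and Brunella \cite{Arn,Bru}. Chen, Filip, Sun, Tosatti and Zhang \cite{CFSTZ} recently showed that its anticanonical bundle is semipositive for every $\tau$. Their result is the closest relative of the case $d=3$ of Theorem \ref{t1}. For degenerate Painlev\'e equations, solutions near the anticanonical divisor were studied in \cite{DJ,JL}. We know of no earlier result of this kind for $d>3$.

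We do not determine the orbit closures. In particular, we do not know whether every continuous integral is a function of $\lambda$, and we make no claim about density in the Zariski topology.

\section{Sheaves on quantum planes}

\subsection{}

Let $E=\C/\Gamma$, with Weierstrass functions $\sigma$ and $\wp$, and put
$$
\bA_1=\sigma^3\cdot\operatorname{span}(1,\wp,\wp')\,.
$$
Fix any $\tau\in\C$ and set $q=3\tau$. The Sklyanin algebra $\bA$ is generated by $\bA_1$ subject to the relations
\begin{equation}
\sum y_kx_k=0\quad\text{whenever}\quad\sum y_k(z+\tau)\,x_k(z)\equiv0\,.
\label{rel}
\end{equation}
By \cite{ATV1,ATV2}, it is a regular Noetherian domain of global dimension $3$ with Hilbert series $(1-t)^{-3}$. It has a normal element $\bE\in\bA_3$ such that $\bB=\bA/(\bE)$ is the twisted homogeneous coordinate ring of $E$. The image of $x_k\cdots x_1$ in $\bB$ is the theta function $x_k(z+(k-1)\tau)\cdots x_1(z)$.

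Modules are finitely generated graded left modules, and sheaves are modules up to those of finite dimension. The point module of $p\in E$ has a resolution
\begin{equation}
0\to\bA(-2)\xrightarrow{\ (u_1,u_2)\ }\bA(-1)^2\xrightarrow{\ (l_1,l_2)^t\ }\bA\to\cO_p\to0\,,
\label{pt}
\end{equation}
where $l_1,l_2$ span the linear forms vanishing at $p$ and $u_1,u_2$ span those vanishing at $p-2\tau$.

\subsection{}

A module $\bM$ is \emph{torsion} if $\dim\bM_n=dn+\chi$ for $n\gg0$. We call it \emph{transverse} if $\bM/\bE\bM$ has bounded Hilbert function. Transverse modules are torsion, and they are closed under submodules, quotients and extensions. A \emph{Hecke modification} replaces $\bM$ by the kernel of a surjection $\bM\to\cO_p$, or does the reverse.

By a \emph{linear matrix of level $i$} we mean a map
$$
L:\bA(-i-1)^n\to\bA(-i)^n\,.
$$
Its entries lie in $\bA_1$, so it is also a matrix function $L(z)$. Its cokernel is torsion if and only if $L$ is injective, and transverse if and only if $\det L(z)\not\equiv0$.

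We will use Castelnuovo--Mumford regularity \cite{Jor}, see also \cite[\S7.4]{OR}. If $\bM$ is a torsion sheaf and $H^1(\bM(j))=0$ for $j\ge k-1$, then the module $\bM_{\ge k}=\bigoplus_{j\ge k}H^0(\bM(j))$ has a resolution
\begin{equation}
0\to\bA(-k-2)^a\xrightarrow{\ \alpha\ }\bA(-k-1)^{a+b}\xrightarrow{\ \beta\ }\bA(-k)^b\to\bM_{\ge k}\to0\,.
\label{res}
\end{equation}
In particular, the cokernels of injective $d\times d$ linear matrices of level $0$ are the torsion sheaves of degree $d$ for which $\bM(-1)$ has no cohomology. They are semistable, with $\chi=d$.

\subsection{}

Semistable sheaves with given $d>0$ and $\chi$ have a projective moduli space $\overline\fM(d,\chi)$, which is a GIT quotient of the base of a flat family \cite{R2,R3}. It is irreducible. This is noted in \cite[\S3.6]{OR} for generic $\tau$. In general, $\Ext^2(\bM,\bM)=\Hom(\bM,\bM(-3))^*=0$, so as $\tau$ varies these spaces form a flat projective family with normal fibers, and the fiber at $\tau=0$ is irreducible \cite{LP}.

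Let $\fM(d,\chi)$ be the open subset of transverse sheaves. For such a sheaf, $\bM/\bE\bM$ has $3d$ point factors. Ordering them gives a finite cover of $\fM(d,\chi)$, which is our birational model $\fP(d,\chi)$ for the space of parabolic sheaves, together with a map
$$
\partial:\fP(d,\chi)\to E^{3d}\,.
$$
By \cite[Theorem 1]{OR}, permutations and Hecke modifications generate a birational action of $\bW$ on $\bigsqcup_\chi\fP(d,\chi)$, and $\partial$ is equivariant if $\Z^{3d}$ translates the points by multiples of $q$. The parameters are generic in \cite{OR}, but the construction works for all $\tau$. Indeed, for very general $L$, the formula \cite[Proposition 1]{OR} for the sum of the point factors shows that $\Coker L$ has no subsheaves of degree strictly between $0$ and $d$, so all its modifications are stable.

\subsection{}

The following are our main results. Topological terms refer to the analytic topology, and the orbit of a point consists of its images under all elements of $\bW$ that are defined at it.

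\begin{Theorem}\label{t1}
For every $\tau$ there is a real function $H$ on transverse sheaves with the following properties.
\begin{enumerate}
\item[(a)] It is additive in exact sequences and unchanged by Hecke modifications.
\item[(b)] It is continuous on each $\fP(d,\chi)$, and the sets $\{H\le c\}$ are compact.
\item[(c)] It is unbounded on $\fP(d,\chi)$ if $d\ge3$.
\end{enumerate}
Consequently $(\partial,H)$ is proper on each $\fP(d,\chi)$ and $\bW$-equivariant. Every $\bW$-orbit meets $\fP(d,\chi)$ in a relatively compact set, and for $d\ge3$ this set is not dense.
\end{Theorem}

\begin{Theorem}\label{t2}
Suppose the multiples of $\tau$ are dense in $E$, and let $r=\lfloor d/3\rfloor$. There are continuous proper surjections
$$
\lambda:\fP(d,\chi)\to\{\lambda_1\ge\dots\ge\lambda_r\ge0\}\subset\R^r
$$
which together are $\bW$-invariant and satisfy $H=\lambda_1+\dots+\lambda_r$. For the cokernel of a linear matrix $\sigma^3\cdot(a+b\wp+c\wp')$ of level $0$, the Lyapunov exponents of \eqref{lax} are $\pm\lambda_1,\dots,\pm\lambda_r$ and $d-2r$ zeros.
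\end{Theorem}

We construct $H$ in Section \ref{s_diff} and prove the analytic estimate in Section \ref{s_coc}. The two theorems are proved in Sections \ref{s_proper} and \ref{s_number}.

\section{Difference equations}\label{s_diff}

\subsection{}

Let $\cD=\C(E)[T^{\pm1}]$, where $Tf(z)=f(z+q)\,T$. This is a Noetherian domain. For $i\in\Z$ and $x\in\bA_1$, put $\varphi_i=\sigma\big(z+\frac{i-1}2q\big)^{-i}$ and
\begin{equation}
\rho_i(x)=\frac{1}{\varphi_{i+1}\,\sigma(2z+iq)}\Big(x(z+i\tau)-x(-z-2i\tau)\,T\Big)\,\varphi_i\,.
\label{rho}
\end{equation}
Up to elliptic factors, both coefficients have the form $\prod\sigma(z+c_k)^{n_k}$ with $\sum n_k=\sum n_kc_k=0$. Hence $\rho_i(x)\in\cD$.

\begin{Proposition}\label{p_rep}
The formula $\rho_i(x_k\cdots x_1)=\rho_{i+k-1}(x_k)\cdots\rho_i(x_1)$ defines injective linear maps $\rho_i:\bA_k\to\cD$.
\end{Proposition}

\begin{proof}
Take a relation \eqref{rel} and put $R(w,w')=\sum y_k(w)x_k(w')$. This vanishes when $w-w'-\tau\in\Gamma$, which kills the coefficients of $1$ and $T^2$ in $\sum\rho_{i+1}(y_k)\rho_i(x_k)$. The coefficient of $T$ is a multiple of $S(z)-S(-z-2c)$, where
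$$
S(z)=\frac{R\big(z+(i+1)\tau,\,-z-2i\tau\big)}{\sigma(2z+iq)}\,,\qquad c=\tfrac{i+1}2\,q\,.
$$
The function $S$ is entire and has the same multipliers as $\sigma(z+c)^2$. So $S/\sigma(z+c)^2$ is a combination of $1$ and $\wp(z+c)$, and $S(z)=S(-z-2c)$. Thus $\rho_i$ is well defined.

The coefficient of $1$ in $\rho_i(a)$ is a nonzero multiple of a translate of the image of $a$ in $\bB$. As $\cD$ is a domain, it remains to show that $\rho_i(\bE)\ne0$. As $\bE$ is normal, it is enough to do this for $i=0$. The coefficient of $T$ in $\rho_0(x_3x_2x_1)$, at a general point $z$, is a combination with fixed nonzero coefficients of
\begin{gather*}
x_3(-z-4\tau)\,x_2(z+4\tau)\,x_1(z+q)\,,\qquad
x_3(z+2\tau)\,x_2(-z-2\tau)\,x_1(z+q)\,,\\
x_3(z+2\tau)\,x_2(z+\tau)\,x_1(-z)\,.
\end{gather*}
If $\rho_0(\bE)=0$, this is a linear functional on $\bB_3$. It vanishes on the products with $x_3(z+2\tau)=x_1(z+q)=0$. By the base-point-free pencil trick, these span all elements of $\bB_3$ that vanish on the divisor $(z)+(z+q)$. Now let $x_3$ have zeros $z+2\tau$, $z+5\tau$, $-2z-7\tau$, and let $x_1,x_2$ be general. The product vanishes on the same divisor, but exactly one of the three terms is nonzero. This is a contradiction.
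\end{proof}

\subsection{}

Let $N$ be a $\cD$-module of finite dimension $n$ over $\C(E)$. In a basis $e$ we have $Te=Ce$ with $C\in GL(n,\C(E))$. Since $\log\|C^{\pm1}\|$ is integrable, the Lyapunov exponents $\lambda_1(z)\ge\dots\ge\lambda_n(z)$ are defined for almost all $z$ by
$$
\lambda_1(z)+\dots+\lambda_k(z)=\lim_{m\to\infty}\frac1m\log\big\|{\wedge^k}\big(C(z+(m-1)q)\cdots C(z)\big)\big\|\,.
$$
For the same reason they do not depend on the basis. For $t\ge0$ we put
$$
h_t(N)=\int_E\ \sum_j\big(\lambda_j(z)-t\big)^+\,.
$$
Here and below $E$ carries the flat metric of area $1$. It is a standard part of the multiplicative ergodic theorem that the exponents of a block triangular $C$ are those of its diagonal blocks. Hence $h_t$ is additive in exact sequences.

\subsection{}\label{s_def}

Proposition \ref{p_rep} gives a functor $\rho$ from free modules to $\cD$-modules. It takes $\bA(-i)$ to $\cD$, and a map $a:\bA(-i-k)\to\bA(-i)$ to right multiplication by $\rho_i(a)$. By injectivity it extends to the graded ring of fractions of $\bA$, with values in modules over the skew field $\Frac\cD$.

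Let $\bR_\bullet$ be a finite free resolution of a torsion module $\bM$. It is contractible over the graded ring of fractions, so $\rho(\bR_\bullet)$ is contractible over $\Frac\cD$. Therefore the homology modules $N_j$ of $\rho(\bR_\bullet)$ have finite dimension over $\C(E)$. We define
$$
H_t(\bM)=\sum_j(-1)^j\,h_t(N_j)\,,\qquad H=H_0\,.
$$
This does not depend on the resolution, and it is additive in exact sequences by the horseshoe lemma. For an injective linear matrix we write $H_t(L)$ for $H_t(\Coker L)$.

\subsection{}

By a \emph{cocycle} of degree $\kappa>0$ and step $q$ we mean a square matrix $F$ of holomorphic sections of a Hermitian line bundle on $E$ of degree $\kappa$ and constant curvature. Its norm $\|F(z)\|$ is the operator norm in a unit frame. We put
\begin{gather*}
F_n(z)=F(z+(n-1)q)\cdots F(z)\,,\qquad f_n=\log\|F_n\|\,,\qquad \ell_n=\frac1n\int f_n\,,\\
\Lambda(F;z)=\lim\frac{f_n(z)}n\,,\qquad\Lambda(F)=\int\Lambda(F;z)=\lim\ell_n=\inf\ell_n\,.
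\end{gather*}
The first limit exists almost everywhere by Kingman's theorem. We call $F$ \emph{nilpotent} if $F_n\equiv0$ for some $n$.

Let $Q$ be the real quadratic form for which $\|\sigma\|=|\sigma|e^{-Q}$ is $\Gamma$-periodic. It gives metrics of constant curvature for all theta functions below. For a linear matrix $L$ of size $n$ and level $i$, put
\begin{equation}
L_+=L(z+i\tau)\,,\quad L_-=L(-z-2i\tau)\,,\quad
F^{(k)}=\det L_-\cdot\wedge^k\big(L_-^{-1}L_+\big)\,.
\label{Fk}
\end{equation}
By Cramer's rule, the entries of $F^{(k)}$ are, up to sign, maximal minors of $(L_+\,|\,L_-)$. Thus $F^{(0)},\dots,F^{(n)}$ are cocycles of degree $3n$ which are defined for all $L$ and depend continuously on $(\tau,L)$.

\begin{Lemma}\label{l_formula}
If $\det L\not\equiv0$, then
\begin{equation}
H_t(L)=\int\max_k\big(\Lambda(F^{(k)};z)-kt\big)-\int\log\|\det L\|\,.
\label{mahler}
\end{equation}
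\end{Lemma}

\begin{proof}
The only homology is $\Coker\rho_i(L)$. With $\zeta=z+iq/2$, its matrix is
$$
C=L\big(-\zeta-\tfrac{i\tau}2\big)^{-1}L\big(\zeta-\tfrac{i\tau}2\big)\,
\frac{\sigma(\zeta+q/2)^i}{\sigma(\zeta-q/2)^i}\,.
$$
Since $3Q(\zeta+\frac{i\tau}2)-3Q(\zeta-\frac{i\tau}2)=iQ(\zeta+\frac q2)-iQ(\zeta-\frac q2)$, we may compute the norm of $C$ by taking each factor in a unit frame. The scalar factor then telescopes along orbits. Hence
$$
\Lambda(F^{(k)};z)=\Lambda(F^{(0)};z)+\lambda_1(z)+\dots+\lambda_k(z)\,,
$$
and the first term on the right has integral $\int\log\|\det L\|$.
\end{proof}

The next lemma is the reason why the first integral in \eqref{mahler} stays finite when $\det L$ becomes zero.

\begin{Lemma}\label{l_nil}
If $L$ is injective, then at least one $F^{(k)}$ is not nilpotent.
\end{Lemma}

\begin{proof}
Let $X$ be the matrix with block rows $0,\dots,m-1$ and block columns $0,\dots,m$, whose $j$th block row has $L_+(z+jq)$ in place $j$, $-L_-(z+jq)$ in place $j+1$, and zeros elsewhere. After rescaling its rows and columns, it is the matrix of coefficients of the operators $T^j\rho_i(L)$.

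A linear relation among the rows would give a nonzero row vector $\sum c_jT^j$ annihilating $\rho_i(L)$ on the left. A linear relation among the columns in the inner blocks $1,\dots,m-1$ would give a nonzero column vector $\sum T^{-j}c_j$ annihilating it on the right. Neither exists, since $\rho_i(L)$ is invertible over $\Frac\cD$ by Section \ref{s_def}. So $X$ has a nonzero maximal minor that contains all inner columns.

Every such minor is, up to sign, an entry of one of the matrices $F^{(k)}_m$. This is a polynomial identity, so we may check it for invertible $L_-$. In that case row reduction turns the minor into $\pm\prod_j\det L_-(z+jq)$ times a maximal minor of $(Y\,|\,1)$, where $Y$ is the ordered product of the $m$ translates of $L_-^{-1}L_+$.

Thus for every $m$ there is a $k$ with $F^{(k)}_m\not\equiv0$. Some $k$ serves for infinitely many $m$, and hence for all.
\end{proof}

\section{Cocycles on an elliptic curve}\label{s_coc}

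\subsection{}

In this section a cocycle varies in a continuous family of fixed size and degree. The matrix, the Hermitian line bundle and the step may all change. The letter $C$ denotes constants that depend only on $E$.

\begin{Proposition}\label{p_coc}
Let $F^0$ be a cocycle which is not nilpotent.
\begin{enumerate}
\item[(a)] $\Lambda$ is bounded in a neighborhood of $F^0$.
\item[(b)] If the multiples of the step of $F^0$ are dense, then $\Lambda$ is continuous at $F^0$.
\end{enumerate}
\end{Proposition}

Let $G=-\log\|\sigma\|+\text{const}$ be the Green function of $E$, normalized by $\int G=0$. If $F\not\equiv0$ has degree $\kappa$, the Riesz representation of $f=\log\|F\|$ gives
\begin{equation}
f=\textstyle\int f-G*\omega\,,\qquad\text{hence}\quad\big\|f-\int f\big\|_{L^2}\le C\kappa\,,
\label{riesz}
\end{equation}
where $\omega$ is a positive measure of mass $\kappa$. By uniform integrability, each $\ell_n$ is a continuous function of the cocycle with values in $[-\infty,\infty)$. So $\Lambda$ is upper semicontinuous, and only lower bounds are in question.

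\subsection{}

We need the following crude form of the avalanche principle of \cite{GS}.

\begin{Lemma}\label{l_av}
Let $X_1,\dots,X_m$ be nonzero square matrices and $0<\eps\le1$. Suppose that
$$
b_j:=\frac{\|X_{j+1}X_j\|}{\|X_{j+1}\|\,\|X_j\|}\ge\eps\,,\qquad
\|{\wedge^2}X_j\|\le\frac{\eps^2}{20}\,\|X_j\|^2\,.
$$
Then $\big|\log\|X_m\cdots X_1\|-\sum\log\|X_j\|-\sum\log b_j\big|\le m$.
\end{Lemma}

\begin{proof}
Assume $\|X_j\|=1$ and put $\theta=\eps^2/20$. The singular value decomposition gives $X_j=u_jv_j^*+Z_j$, where $u_j,v_j$ are unit vectors, $\|Z_j\|\le\theta$, $Z_jv_j=0$ and $u_j^*Z_j=0$. The numbers $a_j=|v_{j+1}^*u_j|$ satisfy $a_j\le b_j\le a_j+3\theta$.

Expand $X_m\cdots X_1$ into $2^m$ terms. In the bound for a term, each $Z_j$ replaces at most two of the factors $a_j$ by $\theta\le\eps^2$. So every term has norm at most $\prod b_j$, which gives the upper bound.

For the lower bound, put $x_1=v_1$, $x_{j+1}=X_jx_j$ and $\alpha_j=|v_j^*x_j|$. If $\|x_j\|\le2\alpha_j/\eps$, then
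$$
\alpha_{j+1}\ge(b_j-5\theta/\eps)\,\alpha_j\ge\tfrac34\,b_j\alpha_j\,,\qquad
\|x_{j+1}\|\le\tfrac{11}{10}\,\alpha_j\le2\alpha_{j+1}/\eps\,.
$$
By induction, $\|x_{m+1}\|\ge\alpha_m\ge(3/4)^m\prod b_j$.
\end{proof}

\subsection{}\label{s_cantor}

Let $q\in E$ have infinite order. We construct Cantor-like measures on its multiples. Write $|z|$ for the distance to $0$ in $E$, and put $R_j=8^{-j}R_0$, where $R_0\le1$ is less than the injectivity radius.

For each $j\ge1$, the pigeonhole principle gives a positive integer $p_j\le C\,64^j$ with $|p_jq|<R_j/2$. Choose a multiple $h_j$ of $p_j$ such that
$$
R_j<\frac{h_j}{p_j}\,|p_jq|<2R_j\,.
$$
The middle term equals $|h_jq|$. We have no bound on $h_j$, but any $h_j$ consecutive multiples of $q$ lie on $p_j$ straight segments of length at most $1$.

Let $\nu_s$ be the uniform probability measure on the points $\sum_{j\le s}e_jh_jq$, where $e_j\in\{0,1\}$. Two such points whose digits first differ in place $j$ are at distance at least $\frac57R_j$. So a disc of radius $R_j/4$ has measure at most $2^{-j}+2^{-s}$. Put
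$$
G_R(z)=\log^+\frac R{|z|}\,,\qquad g_s=G_{\exp(-s^2)}\,.
$$
Integrate the measure of a disc of radius $t$ against $dt/t$, from $e^{-s^2}$ to $R$. For $R=R_J/4$ this gives
\begin{equation}
G_R*\nu_s\le g_s*\nu_s+5\cdot2^{-J}+s^22^{-s}\,.
\label{cantor}
\end{equation}
We also note that $G-G_R$ is continuous with negative mean, and that
\begin{equation}
\int_E\ \sup_{w\in I}\,g_s(z+w)\le Ce^{-s^2}
\label{sweep}
\end{equation}
for any segment $I$ of length at most $1$.

\subsection{}

The following lemma bounds $\Lambda$ from below in terms of a single $\ell_n$.

\begin{Lemma}\label{l_crit}
Let $F$ be a cocycle of degree $\kappa$ and step $q$ such that $\|F\|\le1$ and $\|{\wedge^2}F\|\le e^{-100\gamma}$ everywhere, where $\gamma\ge12$.
\begin{enumerate}
\item[(a)] There is a constant $\eta$, depending only on $E$, such that $\gamma\ge\eta\kappa$ and $\ell_4>-\gamma/2$ imply $\Lambda(F)\ge-2\gamma$.
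\item[(b)] Given $\eta>0$ and a point $q_0$ with dense multiples, there are an integer $n_*$ and a neighborhood $U$ of $q_0$, independent of $F$, such that $q\in U$, $\gamma\ge\eta\kappa$ and $\ell_{n_*}>-\gamma/2$ imply $\Lambda(F)\ge-2\gamma$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The hypotheses are open in $q$ and $\Lambda$ is upper semicontinuous, so we may assume that $q$ has infinite order.

We first choose an integer $K\ge1$ and, for $s\ge s_0$, probability measures $\mu_s$ on $\{kq:0\le k\le w_s\}$, such that
\begin{equation}
G*\mu_s\le\eta+g_s*\mu_s\,,\qquad w_s\le K+h_1+\dots+h_s\,.
\label{mus}
\end{equation}
The index $s_0$ is large in terms of $E$, $K$ and $\min(\eta,1)$ only.

In case (a), take $K=1$, let $\mu_{s_0}$ be the point mass at $0$, with $w_{s_0}=0$, and let $\mu_s=\nu_s$ for $s>s_0$. By \eqref{cantor} with $J=1$, the inequality \eqref{mus} holds with some $\eta\ge1$ that depends only on $E$ and $s_0$.

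In case (b), choose $J$ with $5\cdot2^{-J}\le\eta/2$, and let $R=R_J/4$. By unique ergodicity, there is a $K$ such that the convolution of $G-G_R$ with the uniform measure on $0,q,\dots,(K-1)q$ is everywhere negative for $q=q_0$, and hence for nearby $q$. Let $\mu_s$ be the convolution of this uniform measure with $\nu_s$. Then \eqref{cantor} gives \eqref{mus} if $s_0$ is large. The same integers $h_1,\dots,h_{s_0}$ can be used for all $q$ in a neighborhood $U$ of $q_0$.

In both cases, let $n_{s_0}$ be the least power of $2$ which is at least $w_{s_0}$. For $s>s_0$, let $n_s$ be the least power of $2$ which is at least $w_s$ and $2n_{s-1}$. We have $n_{s_0}=1$ in case (a), and we take $n_*=4n_{s_0}$ in case (b). Since $n_s\le2^s(K+h_1+\dots+h_s)$, the points $kq$ with $0\le k<4n_{s+1}$ lie on at most
\begin{equation}
2^{s+3}(K+p_1+\dots+p_{s+1})\le CK\,2^{7s}
\label{count}
\end{equation}
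segments of length at most $1$.

We now prove by induction that $\ell_{4n_s}\ge-2\gamma$. For $s=s_0$ this holds by hypothesis. Suppose it holds for $n=n_s$ and all earlier scales. By \eqref{riesz}, $f_{4n}=4n(\ell_{4n}-G*\omega)$ with $\omega$ of mass $\kappa$. Since $\|F\|\le1$, we have $f_{2n}(z)\ge f_{4n}(z-kq)$ for $0\le k\le2n$. Averaging over $\mu_s$ and using $\eta\kappa\le\gamma$, we get
$$
0\ge f_n\ge f_{2n}\ge-4n\,(3\gamma+\psi)\,,\qquad\psi=g_s*\mu_s*\omega\,.
$$
Let $B_s$ be the set of $z$ such that $\psi(z+kq)>\gamma$ for some $0\le k<4n_{s+1}$. By \eqref{sweep} and \eqref{count},
$$
\area(B_s)\le\beta_s:=CK\,2^{7s}e^{-s^2}\kappa/\gamma\,.
$$
Since $\kappa/\gamma\le1/\eta$, we may assume $\beta_s\le1/2$.

Let $z\notin B_s$ and $2\le m\le4n_{s+1}/n$. The matrices $X_j=F_n(z+(j-1)nq)$, $1\le j\le m$, and the products of consecutive pairs have norms between $\eps=e^{-16n\gamma}$ and $1$. Also $\|{\wedge^2}X_j\|\le e^{-68n\gamma}\|X_j\|^2$. So Lemma \ref{l_av} applies. It shows that $F_{mn}\not\equiv0$ and that
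$$
\Phi(z)=\frac1{mn}\Big(f_{mn}(z)-\sum_{j=0}^{m-2}f_{2n}(z+jnq)+\sum_{j=1}^{m-2}f_n(z+jnq)\Big)
$$
satisfies $|\Phi|\le1/n$ outside $B_s$. By \eqref{riesz}, $\|\Phi-\int\Phi\|_{L^2}\le C\kappa$. Integrating $\Phi-\int\Phi$ over $B_s$ and over its complement, and using the Cauchy--Schwarz inequality on $B_s$, we obtain $|\int\Phi|\le\eps_s$, where $\eps_s=1/n_s+C\kappa\beta_s^{1/2}$. With $e_s=2\ell_{2n_s}-\ell_{n_s}$, this reads
$$
\Big|\,\ell_{mn}-e_s-\frac2m\,(\ell_n-\ell_{2n})\Big|\le\eps_s\,.
$$
Apply it for $mn=n_{s+1}$, $2n_{s+1}$ and $4n_{s+1}$. Since $\ell_n\ge\ell_{2n}$, we find
$$
e_{s+1}\ge e_s-3\eps_s\,,\qquad\ell_{4n_{s+1}}\ge e_s-\eps_s\,.
$$
Now $e_{s_0}\ge2\ell_{4n_{s_0}}\ge-\gamma$ and $\sum1/n_s\le2\le\gamma/6$. For large $s_0$ we also have $\sum C\kappa\beta_s^{1/2}\le\gamma/6$. Hence $\ell_{4n_{s+1}}\ge-\gamma-3\sum\eps_s\ge-2\gamma$. This completes the induction, and $\Lambda(F)\ge-2\gamma$ follows.
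\end{proof}

\subsection{}

\begin{proof}[Proof of Proposition \ref{p_coc}]
(a) For $n$ at least some $n_0$, the generic rank of $F^0_n$ is a constant $k\ge1$. Consider the cocycle $F'=c\cdot\wedge^kF_{n_0}$ with step $n_0q$, where $c>0$ is so small that $\|F'\|\le1$ near $F^0$. At $F^0$ we have $\wedge^2F'=0$ and $\ell_4(F')>-\infty$. So for a large $\gamma$, Lemma \ref{l_crit}(a) applies to $F'$ throughout a neighborhood of $F^0$. There
$$
-2\gamma\le\Lambda(F')\le\log c+kn_0\,\Lambda(F)\,.
$$

(b) Let $k$ be the multiplicity of the top exponent of $F^0$, which is finite by (a). We have $\Lambda(F)\ge\Lambda(\wedge^kF)/k$, with equality at $F^0$. Replacing $F$ by $\wedge^kF$, we may therefore assume that
$$
\Lambda(\wedge^2F^0)<2\Lambda^0-300\delta\,,\qquad\Lambda^0=\Lambda(F^0)\,,
$$
for all small $\delta>0$. For any cocycle whose step has dense multiples,
\begin{equation}
\limsup_{n\to\infty}\,\frac1n\sup_zf_n(z)\le\Lambda\,.
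\label{unif}
\end{equation}
This follows from subadditivity and from the uniform convergence of Birkhoff averages of the continuous functions $\max(f_m,-R)$.

Fix a large $n_0$, and put $\gamma=3\delta n_0$ and $F'=e^{-n_0(\Lambda^0+\delta)}F_{n_0}$. By \eqref{unif}, the bounds $\|F'\|\le1$ and $\|{\wedge^2}F'\|\le e^{-100\gamma}$ hold near $F^0$. At $F^0$, the step of $F'$ has dense multiples and $\ell_n(F')\ge-\delta n_0>-\gamma/2$ for every $n$. Lemma \ref{l_crit}(b), with $\eta=\gamma/\deg F'$, gives $\Lambda(F)\ge\Lambda^0-5\delta$ near $F^0$.
\end{proof}

\section{A proper integral}\label{s_proper}

\subsection{}

We first treat linear matrices of a fixed size and level.

\begin{Proposition}\label{p_lin}
Let $L^0$ be an injective linear matrix and fix $t\ge0$. For $L$ near $L^0$ with $\det L\not\equiv0$,
\begin{equation}
H_t(L)=-\log\sup_E\|\det L\|+O(1)\,.
\label{asym}
\end{equation}
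If $\det L^0\not\equiv0$, then $H_t$ is continuous at $L^0$.
\end{Proposition}

\begin{proof}
The first integral in \eqref{mahler} is locally bounded above. By Lemma \ref{l_nil} and Proposition \ref{p_coc}(a), it is bounded below near $L^0$. The second integral differs from $\log\sup\|\det L\|$ by a continuous function on a projective space. This proves \eqref{asym}.

Now suppose $\det L^0\not\equiv0$, so that no $F^{(k)}$ is nilpotent, and take a sequence $L\to L^0$. We claim that $\Lambda(F^{(k)};z)$ converges almost everywhere to its value at $L^0$. If the multiples of $q$ are dense, this is Proposition \ref{p_coc}(b). If $q$ has finite order, it is the continuity of the spectral radius. Otherwise some multiple of $q$ generates a dense subgroup of a circle in $E$. On each coset of this circle we apply the theorem of \cite{AJS}: the Lyapunov exponents of a real-analytic matrix cocycle over an irrational rotation of the circle depend continuously on the cocycle.

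The first integrand in \eqref{mahler} lies between a constant and $\Lambda(F^{(0)};z)$. The latter is a conditional expectation of $\log\|\det L_-\|$, so it is bounded in $L^2$ by \eqref{riesz}. Hence the integrals converge.
\end{proof}

Remark. The same proof shows that the error in \eqref{asym} is locally uniform in $\tau$, even at $\tau=0$.

\subsection{}\label{s_square}

A general module can be expressed through two linear matrices. Consider a resolution \eqref{res}. Since $\bB$ has projective dimension $1$, we have $\Tor_2(\bB,\bM_{\ge k})=0$, so $\alpha(z)$ has generic rank $a$ on $E$. Choose $a$ summands of the middle term such that the projection $\alpha'$ of $\alpha$ to them satisfies $\det\alpha'\not\equiv0$. Let $\beta'$ be the restriction of $\beta$ to the other $b$ summands. Then $\beta$ induces an exact sequence
$$
0\to\Coker\alpha'\to\Coker\beta'\to\bM_{\ge k}\to0\,.
$$
The first term is transverse. It follows that $\beta'$ is injective, that $\bM$ is transverse if and only if $\det\beta'\not\equiv0$, and that
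\begin{equation}
H_t(\bM_{\ge k})=H_t(\beta')-H_t(\alpha')\,.
\label{diff}
\end{equation}

\subsection{}

\begin{Proposition}\label{p_pt}
$H_t$ vanishes on the modules $\cO_p(-i)$ and on all modules of finite dimension. Hence it is a function on torsion sheaves which is unchanged by Hecke modifications.
\end{Proposition}

\begin{proof}
By \eqref{pt}, \eqref{diff} and Proposition \ref{p_lin}, $H_t(\cO_p(-i))$ is continuous in $p$. It is therefore enough to show that $\rho$ takes the shifted resolution \eqref{pt} to an exact complex for general $p$.

The operators $\rho_i(l_1)$ and $\rho_i(l_2)$ have order one. They generate the unit left ideal unless they are proportional over $\C(E)$, that is, unless $l_1/l_2$ is invariant under $w\mapsto-w-i\tau$. But $l_1/l_2$ has degree $2$, and its only nontrivial symmetry is $w\mapsto-w-p$. So only one value of $p$ is excluded. Moving the coefficients to the right of $T$, we see in the same way that $\rho_{i+1}(u_1)$ and $\rho_{i+1}(u_2)$ generate the unit right ideal for all but one $p$.

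For general $p$, the first map in $\cD\to\cD^2\to\cD$ is thus split injective and the second is surjective. The middle homology is projective and torsion, so it is zero.

Finally, $\C(-i)$ is the quotient of $\cO_p(-i)$ by $\cO_{p+\tau}(-i-1)$. The remaining claims follow by additivity.
\end{proof}

\subsection{}

\begin{Proposition}\label{p_cont}
The function on $\overline\fM(d,\chi)$ which equals $H_t$ on $\fM(d,\chi)$ and $+\infty$ elsewhere is continuous.
\end{Proposition}

\begin{proof}
Consider first a flat family of torsion sheaves near a point $s_0$ of its base. For large $k$, all its members have resolutions \eqref{res} with the same $a$ and $b$. The generators form a vector bundle on the base, and the two spaces of syzygies are kernels of bundle maps of constant rank. So $\alpha$ and $\beta$ may be chosen to vary continuously. The choice of summands made in Section \ref{s_square} at $s_0$ remains valid nearby.

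Now use \eqref{diff} and Proposition \ref{p_lin}. The term $H_t(\alpha')$ is continuous. If the sheaf at $s_0$ is transverse, so is the term $H_t(\beta')$. If it is not, then $\det\beta'$ tends to zero while $\beta'$ remains injective at $s_0$, and $H_t(\beta')\to+\infty$ by \eqref{asym}.

By additivity, our function depends only on the stable factors of a semistable sheaf. So it descends to the GIT quotient, whose analytic topology is the quotient topology \cite{Nee}.
\end{proof}

\subsection{}\label{s_unb}

\begin{proof}[Proof of Theorem \ref{t1}]
Part (a) follows from Section \ref{s_def} and Proposition \ref{p_pt}. Part (b) follows from Proposition \ref{p_cont}, because $\overline\fM(d,\chi)$ is compact and $\fP(d,\chi)$ is finite over $\fM(d,\chi)$. The identity $H_t\circ w=H_t$, for $w\in\bW$, holds on a dense set. By continuity it holds wherever $w$ is defined.

For (c), take a line bundle on $E$, viewed as a sheaf $\bM$ over $\bB$, such that $\bM(-1)$ is nontrivial of degree $0$. Then $\bM(-1)$ has no cohomology, so $\bM$ is the cokernel of an injective $3\times3$ linear matrix $L^0$ of level $0$, and $\det L^0\equiv0$. By \eqref{asym}, $H$ is unbounded near $L^0$. Adding $1\times1$ blocks shows that $H$ is unbounded on $\fP(d,d)$ for all $d\ge3$. The birational maps $\fP(d,d)\dashrightarrow\fP(d,\chi)$ given by $\bW$ carry this over to every $\chi$.
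\end{proof}

\section{The number of exponents}\label{s_number}

\subsection{}

From now on the multiples of $\tau$, and hence those of $q$, are dense in $E$. Let $L$ be a $d\times d$ linear matrix of level $0$ with $\det L\not\equiv0$. We divide it by $\sigma^3$ and write
$$
L(z)=a+b\wp(z)+c\wp'(z)\,,\qquad C(z)=L(-z)^{-1}L(z)\,.
$$
This changes $C$ and $F^{(k)}$ only by signs and by the choice of frame. The exponents $\lambda_1\ge\dots\ge\lambda_d$ of $C$ are those of \eqref{lax}, and they are constant by ergodicity. Since $C(-z)=C(z)^{-1}$, the $m$-step products satisfy
$$
C_m(z)^{-1}=C_m(-z-(m-1)q)\,.
$$
Therefore $\lambda_{d+1-j}=-\lambda_j$. This symmetry leaves room for $\lfloor d/2\rfloor$ positive exponents, but in fact there are fewer.

\begin{Proposition}\label{p_r}
At most $r=\lfloor d/3\rfloor$ of the exponents are positive.
\end{Proposition}

At level $0$, the matrices $F^{(k)}$ do not involve $\tau$. We will approximate the step by a torsion point, for which a plane curve of degree $d$ reappears.

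\subsection{}

Suppose that the divisor of $\det L$, as a section of $\cO_E(d)$, contains no torsion point. In particular, $c$ is invertible. Let $q'\in E$ have odd order $m=2h+1$, and put $\Gamma'=\Gamma+\Z q'$. Using the step $q'$, define
$$
c_k(z)=\tr F^{(k)}_m(z)\,,\qquad 0\le k\le d\,.
$$
These are $\Gamma'$-periodic functions whose only poles lie on $\Gamma'$ and have order at most $3d$. Let $\wp_1$ be the Weierstrass function of $\Gamma'$.

\begin{Lemma}\label{l_curve}
There is a ternary form $\Psi$ of degree $d$ such that
\begin{equation}
\sum_kc_k(z)\,(x-y)^{d-k}(x+y)^k=\Psi\big(x,\,x\wp_1(z),\,y\wp_1'(z)\big)\,.
\label{Psi}
\end{equation}
The linear map that takes an arbitrary form $\Psi$ of degree $d$ to the coefficients $c_0,\dots,c_r$ in \eqref{Psi} is injective.
\end{Lemma}

\begin{proof}
Put $Y(z)=C(z+hq')\cdots C(z-hq')$. The left side of \eqref{Psi} equals
$$
c_0\det\big(x(Y+1)+y(Y-1)\big)=:\sum_jb_j(z)\,x^{d-j}y^j\,.
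$$
We have $Y(-z)=Y(z)^{-1}$ and $c_0(-z)=c_0(z)\det Y(z)$. Hence $b_j$ has parity $(-1)^j$.

If $2z\in\Gamma$, the factors $C(z\pm jq')$ are regular and cancel in pairs around the scalar $C(z)$. So $Y(0)=-1$, and $Y=1$ at the three points of order two. As $m$ is odd, these map to the three points of order two of $\C/\Gamma'$. It follows that $b_j$ vanishes there to order at least $j$, and that its pole at $0$ has order at most $3d-(d-j)$. Therefore $b_j$ is $(\wp_1')^j$ times a polynomial in $\wp_1$ of degree at most $d-j$. This proves \eqref{Psi}.

Under the substitution in \eqref{Psi}, the Weierstrass cubic form of $\Gamma'$ becomes $x(y^2-x^2)(\wp'_1)^2$, which vanishes to first order along $x+y=0$. Any form that vanishes there is divisible by this cubic. If $c_0=\dots=c_r=0$, then $\Psi$ is divisible by the $(r+1)$st power of the cubic, and so $\Psi=0$.
\end{proof}

\subsection{}

\begin{proof}[Proof of Proposition \ref{p_r}]
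Let $\Lambda_k(q')$ denote $\Lambda(F^{(k)})$ for the step $q'$, so that $\lambda_k=\Lambda_k(q)-\Lambda_{k-1}(q)$. By Proposition \ref{p_coc}(b) the exponents are continuous in $L$, so we may assume that the divisor of $\det L$ contains no torsion point.

Fix $\delta>0$. By the same proposition, and by \eqref{unif} and submultiplicativity, $q$ has a neighborhood $U$ such that
\begin{equation}
\Lambda_k(q')\ge\Lambda_k(q)-\delta\,,\qquad
\sup\|F^{(k)}_m\|\le\text{const}\cdot e^{m(\Lambda_k(q)+\delta)}
\label{near}
\end{equation}
for all steps $q'\in U$ and all $k$ and $m$.

Let $m$ be a large prime, and fix $\eps>0$ with $\pi\eps^2<\area(U)$. There are $(\pi\eps^2+o(1))\,m$ points of order $m$ within distance $\eps/\sqrt m$ of the origin, and each is a multiple of $m-1$ points of order $m$. On the other hand, $U$ contains $(\area(U)+o(1))\,m^2$ points of order $m$. So one of them, $q'$, has no nonzero multiple within that distance. The lattices $\Gamma'$ obtained in this way, rescaled to have covolume $1$, stay in a compact set as $m\to\infty$.

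The injective map in Lemma \ref{l_curve} depends continuously on the lattice. Hence
$$
\max_k\,\sup\|c_k\|\le\text{const}\cdot\max_{j\le r}\,\sup\|c_j\|\,,
$$
with a constant independent of $m$. Here we use a metric of constant curvature on the line bundle over $\C/\Gamma'$ of which the $c_k$ are sections. We scale it so that it pulls back to the metric used for $F^{(k)}_m$.

The spectral radius of $F^{(k)}_m(z)$ is $\|c_0(z)\|$ times the absolute value of a product of $k$ eigenvalues of $Y(z)$. By Landau's inequality for the Mahler measure of a polynomial, it is at most $\sum_j\|c_j(z)\|$. Its logarithm has integral $m\Lambda_k(q')$. Combining this with \eqref{near} and letting $m\to\infty$, we get
$$
\Lambda_k(q)-\delta\le\max_{j\le r}\Lambda_j(q)+\delta
$$
for every $k$. Since $\delta$ is arbitrary, the case $k=r+1$ shows that $\lambda_{r+1}\le0$.
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem \ref{t2}]
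By symmetry and Proposition \ref{p_r}, the exponents of \eqref{lax} have the stated form. So for $\bM=\Coker L$,
\begin{equation}
H_t(\bM)=\sum_{j=1}^r(\lambda_j-t)^+\quad\text{for all }t\ge0\,,\qquad\lambda_1\ge\dots\ge\lambda_r\ge0\,.
\label{shape}
\end{equation}
Such cokernels are dense in $\fP(d,d)$. By $\bW$-invariance, $H_t$ has the form \eqref{shape} on a dense subset of every $\fP(d,\chi)$.

The function $t\mapsto H_t$ in \eqref{shape} determines $\lambda$, and $\lambda_1\le H_0$. Since each $H_t$ is continuous, a compactness argument shows that \eqref{shape} holds at every point of $\fP(d,\chi)$, with a unique and continuous $\lambda$. This map is invariant because all the $H_t$ are, and it is proper because $H=\sum\lambda_j$ is.

It remains to prove surjectivity. For $d=1$ the only exponent is zero. For $d=3$, the function $\lambda_1$ is continuous on the connected set of matrices with $\det L\not\equiv0$. It vanishes on diagonal matrices and is unbounded by Section \ref{s_unb}, so it takes every value in $[0,\infty)$. Block diagonal matrices with $r$ blocks of size $3$ and $d-3r$ blocks of size $1$ therefore realize every point of the cone in $\fP(d,d)$. For any other $\chi$, the image of $\lambda$ is dense by $\bW$-invariance and closed by properness.
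\end{proof}

\begin{thebibliography}{99}

\bibitem{Arn}
V.~I.~Arnold,
\emph{Bifurcations of invariant manifolds of differential equations and normal forms in neighborhoods of elliptic curves},
Funct.\ Anal.\ Appl.\ \textbf{10} (1976), 249--259.

\bibitem{ATV1}
M.~Artin, J.~Tate, M.~Van den Bergh,
\emph{Some algebras associated to automorphisms of elliptic curves},
The Grothendieck Festschrift, Vol.~I, 33--85, Birkh\"auser, 1990.

\bibitem{ATV2}
M.~Artin, J.~Tate, M.~Van den Bergh,
\emph{Modules over regular algebras of dimension $3$},
Invent.\ Math.\ \textbf{106} (1991), 335--388.

\bibitem{AJS}
A.~Avila, S.~Jitomirskaya, C.~Sadel,
\emph{Complex one-frequency cocycles},
J.\ Eur.\ Math.\ Soc.\ \textbf{16} (2014), 1915--1935.

\bibitem{Bou}
J.~Bourgain,
\emph{Positivity and continuity of the Lyapounov exponent for shifts on $\mathbb{T}^d$ with arbitrary frequency vector and real analytic potential},
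J.\ Anal.\ Math.\ \textbf{96} (2005), 313--355.

\bibitem{BJ}
J.~Bourgain and S.~Jitomirskaya,
\emph{Continuity of the Lyapunov exponent for quasiperiodic operators with analytic potential},
J.\ Stat.\ Phys.\ \textbf{108} (2002), 1203--1218.

\bibitem{Bru}
M.~Brunella,
\emph{On K\"ahler surfaces with semipositive Ricci curvature},
Riv.\ Math.\ Univ.\ Parma \textbf{1} (2010), 441--450.

\bibitem{CFSTZ}
Y.~Chen, S.~Filip, S.~Sun, V.~Tosatti, J.~Zhang,
\emph{Compact K\"ahler surfaces with semipositive anticanonical bundle},
\texttt{arXiv:2609.26716}.

\bibitem{Den}
C.~Deninger,
\emph{Determinants on von Neumann algebras, Mahler measures and Ljapunov exponents},
J.\ Reine Angew.\ Math.\ \textbf{651} (2011), 165--185.

\bibitem{DK}
P.~Duarte and S.~Klein,
\emph{Continuity, positivity and simplicity of the Lyapunov exponents for quasi-periodic cocycles},
\texttt{arXiv:1603.06851}.

\bibitem{DJ}
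J.~J.~Duistermaat and N.~Joshi,
\emph{Okamoto's space for the first Painlev\'e equation in Boutroux coordinates},
\texttt{arXiv:1010.5563}.

\bibitem{GS}
M.~Goldstein and W.~Schlag,
\emph{H\"older continuity of the integrated density of states for quasi-periodic Schr\"odinger equations and averages of shifts of subharmonic functions},
Ann.\ of Math.\ \textbf{154} (2001), 155--203.

\bibitem{Jor}
P.~J{\o}rgensen,
\emph{Non-commutative Castelnuovo--Mumford regularity},
Math.\ Proc.\ Cambridge Philos.\ Soc.\ \textbf{125} (1999), 203--221.

\bibitem{JL}
N.~Joshi and S.~B.~Lobb,
\emph{Singular dynamics of a $q$-difference Painlev\'e equation in its initial-value space},
\texttt{arXiv:1407.1961}.

\bibitem{LP}
J.~Le Potier,
\emph{Faisceaux semi-stables de dimension $1$ sur le plan projectif},
Rev.\ Roumaine Math.\ Pures Appl.\ \textbf{38} (1993), 635--678.

\bibitem{Nee}
A.~Neeman,
\emph{The topology of quotient varieties},
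Ann.\ of Math.\ \textbf{122} (1985), 419--459.

\bibitem{OR}
A.~Okounkov and E.~Rains,
\emph{Noncommutative geometry and Painlev\'e equations},
\texttt{arXiv:1404.5938}.

\bibitem{Pow}
M.~Powell,
\emph{Continuity of the Lyapunov exponent for analytic multi-frequency quasiperiodic cocycles},
\texttt{arXiv:2210.09285}.

\bibitem{R1}
E.~M.~Rains,
\emph{The noncommutative geometry of elliptic difference equations},
\texttt{arXiv:1607.08876}.

\bibitem{R2}
E.~M.~Rains,
\emph{The birational geometry of noncommutative surfaces},
\texttt{arXiv:1907.11301}.

\bibitem{R3}
E.~M.~Rains,
\emph{The (noncommutative) geometry of difference equations},
\texttt{arXiv:2504.16187}.

\bibitem{Sakai}
H.~Sakai,
\emph{Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations},
Comm.\ Math.\ Phys.\ \textbf{220} (2001), 165--229.

\bibitem{Skl}
E.~K.~Sklyanin,
\emph{Some algebraic structures connected with the Yang--Baxter equation. Representations of quantum algebras},
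Funct.\ Anal.\ Appl.\ \textbf{17} (1983), 273--284.

\end{thebibliography}
\end{document}
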